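\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\ori}{\mathrm{or}}
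\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Tor}{Tor}

\title{Graph cohomology and moduli spaces of Klein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rational cohomology of the moduli spaces of unorientable Klein surfaces far outside the stable range. For closed surfaces with $u\geq 6$ crosscaps we show that the compactly supported cohomology vanishes below degree $u$, and that in degree $u$ it contains the weight $\lfloor u/2\rfloor$ part of the Grothendieck--Teichm\"uller Lie algebra. We also find exponentially large families of classes in the homology of unorientable mapping class groups and in the cohomology of M\"obius graph complexes.

The corresponding theorem for Riemann surfaces rests on Hodge theory, which is not available for these spaces. We pass from one case to the other using symmetric fourfold covers of the sphere and a parity argument.
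\end{abstract}

\maketitle

\section{Introduction}

The ribbon graph decomposition reduces the homology of the moduli spaces of Riemann surfaces to that of finite complexes of graphs. Braun \cite{braun} showed that M\"obius graphs do the same for Klein surfaces, and that the resulting complexes assemble into the modular operad governing cyclic involutive $A_\infty$--algebras. This leaves the problem of saying what the homology actually is.

Write $N_u$ for the closed unorientable surface with $u$ crosscaps and $\K_u$ for its moduli space of dianalytic structures, which has the rational homology of the mapping class group $\Mod(N_u)$. Wahl \cite{wahl} proved that this homology stabilises and that the stable rational cohomology is a polynomial algebra on classes of degrees $4,8,12,\dots$. Ivanov \cite{ivanov} showed that the virtual cohomological dimension is $2u-5$. Goulden, Harer and Jackson \cite{ghj} computed orbifold Euler characteristics, see also \cite{cggo}. To our knowledge no infinite family of unstable rational classes has been constructed.

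Much more is known for the moduli space $\M_g$ of Riemann surfaces. Its rational cohomology vanishes in the virtual cohomological dimension $4g-5$, see \cite{cfp,mss}. One degree lower Chan, Galatius and Payne \cite{cgp} found exponential growth, contrary to a conjecture of Kontsevich \cite{kontsevich}. They embedded the cohomology of the commutative graph complex in $H^\bullet_c(\M_g)$, and by a theorem of Willwacher \cite{willwacher} this places part of the Grothendieck--Teichm\"uller Lie algebra in $H_c^{2g}(\M_g)$.

Our aim is the corresponding theory for Klein surfaces. It is not hard to produce classes on $\K_u$ from graphs. The difficulty is to show that they are non-zero. For $\M_g$ this follows from Deligne's theory of weights, but $\K_u$ is only a real orbifold, which need not be orientable or even dimensional.

\begin{notation*}
Coefficients are rational unless stated otherwise. We write $\grt_g$ for the weight $g$ part of the Grothendieck--Teichm\"uller Lie algebra. By Brown's theorem \cite{brown} this Lie algebra contains a free Lie algebra on generators of weights $3,5,7,\dots$. Hence $\grt_g\neq0$ for $g=3,5$ and $g\geq7$, and $\dim\grt_g>1.32^g$ for all large $g$, see \cite{cgp}.
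\end{notation*}

\subsection{Outline and main results}
Section \ref{sec:prelim} fixes our conventions for moduli spaces. In Section \ref{sec:covers} we describe spaces of branched covers, with and without a symmetry, by bar complexes. For covers without a symmetry we follow Ellenberg, Tran and Westerland \cite{etw}, who related Fox--Neuwirth cells to quantum shuffles, and Bianchi \cite{bianchi1,bianchi2}, who allowed branch points to collide and proved the relevant Koszul property. We then treat symmetric covers and prove the algebraic statement on which the paper depends, Proposition \ref{prop:key}.

In Section \ref{sec:poles} we filter spaces of meromorphic functions by the order of a pole, as in Arbarello's Weierstrass flag \cite{arbarello}. This gives vanishing results and upper bounds.

Section \ref{sec:crosscap} compares Riemann surfaces with Klein surfaces. Let $\Mod^\pm_{g,1}$ be the group of all mapping classes, orientation preserving or not, of an orientable surface of genus $g$ with one puncture. Replacing the puncture by a crosscap gives a homomorphism to $\Mod(N_{2g+1})$.

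\begin{theorem*}
For $g\geq3$ the map
\[
H_{4g-4}(\Mod^\pm_{g,1};\Q)\longrightarrow H_{4g-4}(\Mod(N_{2g+1});\Q)
\]
is injective. The same holds with coefficients twisted by the non-trivial character of $\Mod(N_{2g+1})$ which is trivial on Dehn twists.
\end{theorem*}

In Section \ref{sec:graphs} we apply this to classes coming from graphs. A relation between the two ways of pinching a crosscap then carries the result over to an even number of crosscaps, and we arrive at our main theorem.

\begin{theorem*}
Let $u\geq6$ and $g=\lfloor u/2\rfloor$.
\begin{itemize}
\item $H^i_c(\K_u;\Q)=0$ for $i<u$, and there is an injection $\grt_g\hookrightarrow H_c^u(\K_u;\Q)$.
\item $H_i(\K_u;\Q)=0$ for $i>2u-6$, and if $u\equiv1\pmod 4$ there is an injection $\grt_g\hookrightarrow H_{2u-6}(\K_u;\Q)$.
\item Both $H_c^u(\K_u;\Q)$ and $H_{2u-6}(\K_u;\Q)$ have dimension less than $3^{u+2}$.
\end{itemize}
\end{theorem*}

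In particular, for every $u\geq14$ the highest non-zero rational homology of the subgroup of $\Mod(N_u)$ generated by Dehn twists is in degree $2u-6$, and its dimension is bounded above and below by growing exponentials in $u$. We finish by translating the theorem into a statement about M\"obius graphs. We do not obtain untwisted homology classes of the whole group $\Mod(N_u)$ when $u\not\equiv1\pmod4$.

\section{Preliminaries on moduli spaces}\label{sec:prelim}

A Klein surface homeomorphic to $N_u$ is the same as a connected Riemann surface $X$ of genus $u-1$ with an antiholomorphic involution $\sigma$ without fixed points \cite{allinggreenleaf}. For $u\geq3$ the orbifold $\K_u$ is the quotient by $\Mod(N_u)$ of a contractible Teichm\"uller space of dimension $3u-6$. Dehn twists generate a subgroup $\Tw(N_u)$ of index two \cite{lickorish}.

\begin{definition}
A \emph{sign system} on $\K_u$ is the rank one local system $L$ given by either character of $\Mod(N_u)/\Tw(N_u)$. It is defined over $\mathbb Z$ and becomes constant modulo $2$.
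\end{definition}

The orientation sheaf $\ori$ is a sign system, since a Dehn twist acts on Teichm\"uller space as the time one map of a Fenchel--Nielsen flow. Poincar\'e duality reads
\begin{equation}\label{eq:pd}
H^i_c(\K_u;L)\cong H_{3u-6-i}(\Mod(N_u);L\otimes\ori).
\end{equation}

\begin{remark}\label{rem:pullback}
Pulling back is injective on rational compactly supported cohomology for finite covers, for bundles of closed surfaces of non-zero Euler characteristic (multiply by the Euler class and integrate along the fibres), and in degrees at most $r$ for bundles of $r$--spheres. We will use these facts repeatedly.
\end{remark}

We need two partial compactifications inside the moduli space of stable symmetric surfaces \cite{seppala}. Pinching a one-sided curve produces a node whose branches are exchanged by $\sigma$. Its deformations are $zw=t$ with $\sigma(z,w)=(\bar w,\bar z)$ and $t\in\R$, and those without fixed points have $t<0$. Adding surfaces with one such node therefore gives an orbifold with boundary.

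For $u=2g+1$ this boundary has two parts, according to whether the complement of the pinched curve is orientable.
\begin{itemize}
\item The part $\partial$ consists of the surfaces $C\cup_p\overline C$, where $(C,p)\in\M_{g,1}$ is glued to its conjugate at $p$. It is the orbifold quotient of $\M_{g,1}$ by complex conjugation and has fundamental group $\Mod^\pm_{g,1}$.
\item The part $\partial'$ is the moduli space $\K_{2g,1}$ of Klein surfaces with $2g$ crosscaps and one puncture.
\end{itemize}
We set $\K^+=\K_{2g+1}\cup\partial$ and $\K^{++}=\K^+\cup\partial'$. Sign systems extend to these spaces. They pull back to constant sheaves on $\M_{g,1}$, whose fundamental group is generated by Dehn twists.

\section{Branched covers and Koszul duality}\label{sec:covers}

In this section we compute with coefficients in $\F$. This removes all signs and treats both sign systems at once.

\subsection{Permutations and matchings}
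The \emph{weight} $|\gamma|$ of $\gamma\in S_r$ is the least number of transpositions $x_{ij}=(i\,j)$ with product $\gamma$. A \emph{matching} is an involution in $S_{2e}$ without fixed points. Put $m=(1\,2)(3\,4)\cdots(2e-1\;2e)$. The weight of a matching $m'$ is defined to be
\[
\|m'\|=\tfrac12|mm'|=e-\#\{\text{orbits of }\langle m,m'\rangle\}.
\]

\begin{definition}
The graded $\F$--algebra $A_r$ has basis $S_r$. The product of $\gamma$ and $\delta$ is $\gamma\delta$ if $|\gamma\delta|=|\gamma|+|\delta|$ and zero otherwise. The right $A_{2e}$--module $P_e$ has the matchings as a basis. We set $m'\cdot\gamma=\gamma^{-1}m'\gamma$ if this has weight $\|m'\|+|\gamma|$ and $m'\cdot\gamma=0$ otherwise.
\end{definition}

The bar complex of a right $A_r$--module $P$ is spanned in degree $k$ by symbols $[p|\gamma_1|\cdots|\gamma_k]$ with $p\in P$ and all $\gamma_i\neq1$. The differential is the sum of all ways of multiplying two adjacent entries, and the homology is $\Tor^{A_r}(P,\F)$. We call $P$ \emph{Koszul} if the homology in weight $n$ is concentrated in degree $n$ for all $n$.

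\begin{lemma}\label{lem:koszul}
The $A_r$--module $\F$ and the $A_{2e}$--module $P_e$ are Koszul. The Poincar\'e series of $\Tor^{A_4}(P_2,\F)$ is $(1-t)^{-1}(1-3t)^{-1}$.
\end{lemma}

\begin{proof}
An element of $S_{r+1}\setminus S_r$ is uniquely of the form $\gamma x_{i,r+1}$, and uniquely of the form $x_{j,r+1}\gamma$, with $\gamma\in S_r$. It has weight $|\gamma|+1$. So $A_{r+1}$ is free over $A_r$ on both sides, and $A_{r+1}\otimes_{A_r}\F$ is an extension of $\F$ by a trivial module $W$ of dimension $r$ and weight one. For any $A_{r+1}$--module $P$ we get a long exact sequence
\[
\cdots\to\Tor_i^{A_r}(P,\F)\to\Tor_i^{A_{r+1}}(P,\F)\to\Tor_{i-1}^{A_{r+1}}(P,\F)\otimes W\to\cdots.
\]
By induction on $i$, if $P$ is Koszul over $A_r$ then it is Koszul over $A_{r+1}$. The sequence then breaks into short exact sequences by weight, so the Poincar\'e series is multiplied by $(1-rt)^{-1}$. This deals with $\F$, and so with $P_1=\F$.

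Include $P_{e-1}$ in $P_e$ by adding the pair $(2e-1\;2e)$. The matchings which pair $2e$ with a given $i\leq 2e-2$ are the conjugates of those in $P_{e-1}$ by $x_{i,2e-1}$. This conjugation joins two orbits and so raises the weight by one. Therefore $P_e\cong P_{e-1}\otimes_{A_{2e-2}}A_{2e-1}$ and
\[
\Tor^{A_{2e-1}}(P_e,\F)\cong\Tor^{A_{2e-2}}(P_{e-1},\F).
\]
The lemma follows by induction on $e$.
\end{proof}

The cohomology of the dual complexes can now be read off from their top two terms. For the module $\F$ it is the algebra $T_r$ generated by the $x_{ij}=x_{ji}$ with the relations
\[
x_{ij}x_{kl}+x_{kl}x_{ij}=0,\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0
\]
for distinct indices. These are the relations of Fomin and Kirillov \cite{fominkirillov} modulo $2$, omitting $x_{ij}^2=0$. Besides the weight, $T_r$ is graded by the \emph{monodromy} $\mu(w)\in S_r$, the product of the letters of a word $w$. For the module $P_2$ the cohomology is
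\[
Q=T_4/(aT_4+bT_4),\qquad a=x_{13}+x_{24},\quad b=x_{14}+x_{23}.
\]
Indeed $m\cdot x_{12}=m\cdot x_{34}=0$, while $m\cdot x_{13}=m\cdot x_{24}$ and $m\cdot x_{14}=m\cdot x_{23}$ are the two matchings of weight one. We write $\pi\colon T_4\to Q$ for the projection.

\subsection{Hurwitz spaces}
Let $\Hu_{r,n}$ be the space of degree $r$ branched covers of $\C$ by smooth, possibly disconnected, Riemann surfaces, with total ramification $n$ and a labelling of the sheets over a far right half plane. Such a cover is given by its branch points together with their monodromies $\gamma_i\neq1$, where $\sum|\gamma_i|=n$. The nearby covers are obtained by replacing each branch point, inside a small disc, by several branch points whose monodromies factorise $\gamma_i$ with weights adding up to $|\gamma_i|$. Filling in the points over $\infty$ gives a continuous family of compact Riemann surfaces over $\Hu_{r,n}$. See \cite{bianchi2} for details and for the comparison with spaces of meromorphic functions.

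A \emph{column} of a cover is a vertical line containing a branch point. The covers with at most $k$ columns form a closed subspace.

\begin{proposition}\label{prop:columns}
The locus in $\Hu_{r,n}$ of covers with exactly $k$ columns has $H_c^\bullet(-;\F)$ concentrated in degree $n+k$. For $k=1$ this cohomology is the weight $n$ part of $T_r$. The coboundary map from $k=1$ to $k=2$ is $t\mapsto\Delta t+t\otimes1+1\otimes t$, where $\Delta\colon T_r\to T_r\otimes T_r$ is determined by $\Delta1=1\otimes1$ and
\begin{equation}\label{eq:delta}
\Delta(xt)=\sum x^{\mu(t'')}t'\otimes t''+\sum t'\otimes xt''.
\end{equation}
Here $x$ is a transposition, $x^\gamma=\gamma^{-1}x\gamma$, and $\Delta t=\sum t'\otimes t''$ with each $t''$ a word.
\end{proposition}

\begin{proof}
Consider first the covers branched over a fixed vertical line. Measure the monodromies along horizontal paths from the right and list them from bottom to top. Each list $[\gamma_1|\cdots|\gamma_j]$ gives an open cell of dimension $j$. Two adjacent branch points can merge exactly when their weights add, so the cellular Borel--Moore complex is the bar complex of $\F$ in weight $n$.

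When there are several columns, use paths which pass over the top of all the columns lying to the right. This identifies the locus with $k$ columns with the product of $\R^k$ and a disjoint union of $k$--fold products of the spaces just considered. The first two claims follow from Lemma \ref{lem:koszul}.

A top cell with one column is a word of length $n$. The top cells with two columns approach it once for each way of sending some of the branch points to the left and the others to the right, with both sets non-empty. A point sent to the right keeps its monodromy. The monodromy of a point sent to the left is conjugated by the product of those of the higher points sent to the right, since its path now passes above them. Looking at the lowest point gives \eqref{eq:delta}. In particular $\Delta$ is well defined on $T_r$.
\end{proof}

We call $t$ \emph{primitive} if $\Delta t=t\otimes1+1\otimes t$. To return to characteristic zero we use the following consequence of the universal coefficient theorem. If the cohomology modulo $2$ of a finite complex of finitely generated free $\Zt$--modules lies in one degree, then its cohomology lies in that degree, is free, and reduces to the cohomology modulo $2$.

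\begin{corollary}\label{cor:primitive}
Let $\Hu$ be a union of components of $\Hu_{r,n}$. Then $H^i_c(\Hu;\Q)=0$ for $i\leq n$. The restriction of a non-zero class in $H_c^{n+1}(\Hu;\Q)$ to the locus with one column has a rational multiple which is defined over $\Zt$ and reduces to a non-zero primitive element of $T_r$.
\end{corollary}

\begin{proof}
The vanishing is clear from the filtration by columns. So is the injectivity of the restriction, since the locus with two or more columns has no cohomology in degree $n+1$. Choose a multiple of the restricted class which is integral and not divisible by $2$. Its coboundary in the locus with two columns is rationally zero and lies in a free $\Zt$--module, so it is zero.
\end{proof}

\subsection{Symmetric Hurwitz spaces}
Let $\Ru_{e,n}\subset\Hu_{2e,2n}$ consist of the covers to which complex conjugation lifts as an involution $\sigma$ without fixed points, acting on the labelled sheets by $m$.

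\begin{proposition}\label{prop:realcolumns}
The locus in $\Ru_{e,n}$ of covers with exactly $k$ columns has $H_c^\bullet(-;\F)$ concentrated in degree $n+k$. For $e=2$ and $k=1$ this cohomology is the weight $n$ part of $Q$.
\end{proposition}

\begin{proof}
Consider the covers branched over the imaginary axis. If the monodromy at $iy$ is $\gamma$ then that at $-iy$ is $m\gamma^{-1}m$. The monodromy at $0$ is $mm'$ for an involution $m'$ describing the action of $\sigma$ over the negative real axis, and $m'$ is a matching since $\sigma$ has no fixed points. So the cells are the symbols $[m'|\gamma_1|\cdots|\gamma_j]$ of weight $n$, listing the monodromies in the upper half plane. When the lowest of these branch points and its mirror image reach $0$, the monodromy there becomes
\[
(m\gamma_1^{-1}m)(mm')\gamma_1=m\,(\gamma_1^{-1}m'\gamma_1),
\]
and the limit lies in $\Ru_{e,n}$ exactly when weights add. The cellular complex is therefore the bar complex of $P_e$.

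When there are several columns, $\sigma$ acts on the sheets over the strip to the right of each column by a matching. This matching is a locally constant function of the columns further to the right, and it becomes $m$ after relabelling. So each component of the locus with $k$ columns is again a product, and Lemma \ref{lem:koszul} applies.
\end{proof}

\begin{remark}
Let $G$ be the group of maps $z\mapsto sz+c$ with $s>0$ and $c\in\C$, and let $G_\R$ be the subgroup with $c\in\R$. These groups are contractible. In all the cases below there are at least two branch points, so they act freely and properly on $\Hu_{r,n}$ and $\Ru_{e,n}$ respectively. Passing to the quotient just lowers the degrees of $H_c^\bullet$, by $3$ for $G$ and by $2$ for $G_\R$.
\end{remark}

\subsection{The cubic resolvent}
Call a word in $T_4$ \emph{trigonal} if its letters have a common fixed point and its monodromy is a $3$--cycle. The next proof uses the Klein four-group $V$ and the homomorphism $S_4\to S_4/V\cong S_3$, which also underlies the trigonal construction of Recillas \cite{recillas}.

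\begin{proposition}\label{prop:key}
Let $\Phi\in T_4$ be a primitive element which is a sum of trigonal words of weight $n\geq3$. If $\pi(\Phi)=0$ then $\Phi=0$.
\end{proposition}

\begin{proof}
We first show that $\Phi$ lies in the unital subalgebra $K$ generated by $a$ and $b$. Both elements are homogeneous for the monodromy modulo $V$, so $Q$ is graded by $S_4/V$. Both are also fixed under conjugation by $V$. Hence the formula
\[
k*(t\otimes q)=k^{\mu(q)}t\otimes q
\]
gives a well defined action of $K$ on $T_4\otimes Q$. Put $D=(1\otimes\pi)\Delta$. By \eqref{eq:delta} we have $D(at)=a*D(t)$ and $D(bt)=b*D(t)$, so $D$ is $K$--linear.

Choose words $w_j$ whose images form a basis of $Q$. By induction on weight $T_4=\sum Kw_j$, so we can write $\Phi=\sum k_jw_j$ with $k_j\in K$. If $\Phi\neq0$, let $s$ be the greatest weight of a $w_j$ with $k_j\neq0$. The part of $D\Phi$ whose second factor has weight $s$ is
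\[
\sum_{w_j\text{ of weight }s}k_j^{\mu(w_j)}\otimes\pi(w_j)\neq0.
\]
But $D\Phi=\Phi\otimes1+1\otimes\pi(\Phi)=\Phi\otimes1$. So $s=0$ and $\Phi\in K$.

Applying $S_4\to S_3$ to each letter defines an algebra map $\rho\colon T_4\to T_3$. Indeed disjoint transpositions have the same image, so the two term relations map to zero modulo $2$, and the three term relations map to three term relations. Write $t_c$ for the part of $t\in T_4$ with monodromy $c$. We claim that $\rho(k_c)=0$ for every $c$ and every $k\in K$ of weight $n$.

We may take $k$ to be a word in $a$ and $b$. Each of its factors is the sum of two transpositions $y_i$ and $v_iy_i$ with $v_i\in V$. Expanding gives $2^n$ words indexed by $\epsilon\in\F^n$, all with the same image under $\rho$. Since $V$ is normal and abelian, the word indexed by $\epsilon$ has monodromy $\ell(\epsilon)y_1\cdots y_n$ for some homomorphism $\ell\colon\F^n\to V$. As $n\geq3$ every fibre of $\ell$ has an even number of elements. This proves the claim.

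So $\rho(\Phi_c)=0$ for each $3$--cycle $c$. But $\Phi_c$ involves only the three transpositions fixing the fixed point of $c$. It therefore lies in the image of a map $T_3\to T_4$ whose composite with $\rho$ is an isomorphism. Hence $\Phi_c=0$.
\end{proof}

\section{Moduli spaces and orders of poles}\label{sec:poles}

We now relate the spaces of the previous section to moduli spaces, first for Riemann surfaces and then for Klein surfaces.

Let $\Sp_e$ be the space of triples $(C,p,f)$, where $(C,p)\in\M_{g,1}$ and $f\in H^0(C,\mathcal O(ep))$ is non-constant and taken modulo $G$. It is proper over $\M_{g,1}$ and closed in $\Sp_{e+1}$.

\begin{proposition}\label{prop:trigonal}
For $g\geq3$ the map $H^{2g}_c(\M_{g,1})\to H_c^{2g}(\Sp_3)$ is injective.
\end{proposition}

\begin{proof}
By Riemann--Roch, for large $e$ the space $\Sp_e$ is a bundle of spheres of large dimension, so the map to $H_c^{2g}(\Sp_e)$ is injective. By Riemann--Hurwitz, $\Sp_e\setminus\Sp_{e-1}$ is finitely covered by a union of components of $\Hu_{e,2g+e-1}/G$. By Corollary \ref{cor:primitive} it has $H^i_c=0$ for $i\leq2g+e-4$. Hence $H_c^{2g}(\Sp_e)\to H_c^{2g}(\Sp_{e-1})$ is injective for all $e\geq4$.
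\end{proof}

\begin{lemma}\label{lem:braid}
For $u\geq3$ and any sign system $L$ on $\K_u$ we have $H_c^i(\Ru_{1,u}/G_\R;L)=0$ for $i<2u-3$.
\end{lemma}

\begin{proof}
The space $\Ru_{1,u}$ parametrises the curves $y^2=-\prod_{j=1}^u(x-z_j)(x-\bar z_j)$. It is the space of unordered configurations of $u$ points $z_j$ in the upper half plane. The generators of the braid group act by Dehn twists, so $L$ is constant on it. The rational homology of the braid group lies in degrees $0$ and $1$ by \cite{arnold}. Now apply Poincar\'e duality to the quotient, which is orientable of dimension $2u-2$.
\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $u\geq4$ and let $L$ be a sign system. Then $H^i_c(\K_u;L)=0$ for $i<u$ and $\dim H_c^u(\K_u;L)<3^{u+2}$.
\end{theorem}

\begin{proof}
Let $\Sp^\R_e$ be the space of $(X,\sigma,q,f)$, where $(X,\sigma)\in\K_u$, $q\in X$, and $f$ is a non-constant element of $H^0(X,\mathcal O(eq+e\sigma q))$ with $f\circ\sigma=\bar f$, taken modulo $G_\R$. For large $e$ this is a bundle of spheres of large dimension over a surface bundle over $\K_u$. By Remark \ref{rem:pullback} it suffices to prove the claims for this space.

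The stratum $\Sp_e^\R\setminus\Sp_{e-1}^\R$ is finitely covered by a union of components of $\Ru_{e,u+e-1}/G_\R$, taking $q$ to be the pole on the first sheet. For $e=1$ it has no cohomology in degrees $i\leq u$, by Lemma \ref{lem:braid}. By Proposition \ref{prop:realcolumns} it has none in degrees $i\leq u+e-3$ for any $e$. So the only contribution in degrees $i\leq u$ comes from $e=2$ and one column, and it is in degree $u$. Its dimension is at most that of the weight $u+1$ part of $Q$, which is $1+3+\dots+3^{u+1}$ by Lemma \ref{lem:koszul}.
\end{proof}

\section{Gluing a crosscap}\label{sec:crosscap}

Throughout this section $g\geq3$, $n=2g+2$ and $L$ is a sign system on $\K^+$.

\subsection{Informal discussion}
We want to show that no non-zero class in $H_c^{2g}(\partial;L)$ extends over $\K^+$. By Proposition \ref{prop:trigonal} such a class is detected on threefold covers totally ramified at infinity. Given one of these we add an unramified fourth sheet, place the branch points close to $i$, and reflect in the real axis. The result is a Klein surface with a small crosscap.

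The crosscap grows as the branch points spread out, until the lowest of them meets its mirror image. Then either the surface degenerates or the two branch points pass through each other. The second possibility is the source of the relations $a$ and $b$. Proposition \ref{prop:key} says that these relations cannot kill our class. What remains is to check that the family leaves $\K^+$ in all other directions. This is true away from the hyperelliptic locus, so we begin by removing that locus.

\subsection{The hyperelliptic locus}
Let $Z\subset\K^+$ consist of the smooth $(X,\sigma)$ with $X$ hyperelliptic, together with the $C\cup_p\overline C$ with $C$ hyperelliptic and $p$ arbitrary. It is closed. Put $\Omega=\K^+\setminus Z$.

\begin{lemma}\label{lem:hyp}
$H_c^{2g}(Z;L)=0$.
\end{lemma}

\begin{proof}
The hyperelliptic locus in $\M_g$ has complex dimension $2g-1$ and the rational cohomology of a point, and the hyperelliptic involution acts by $-1$ on $H^1(C)$. So the universal curve over it has $H_c^\bullet$ in degrees $4g-2$ and $4g$ only. This universal curve covers $Z\cap\partial$, and $L$ is constant on it.

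Now let $(X,\sigma)\in Z$ be smooth. The canonical image of $X$ is a real curve of odd degree $2g-1$ and genus zero, so it is the real projective line. Hence $X$ has an equation as in Lemma \ref{lem:braid}. Therefore $Z\setminus\partial$ is finitely covered by $\Ru_{1,2g+1}/SL_2(\R)$, over which $\Ru_{1,2g+1}/G_\R$ is an oriented circle bundle. By the Gysin sequence the lowest non-zero group $H^i_c(-;L)$ of the base injects into that of the total space. So $H^i_c(Z\setminus\partial;L)=0$ for $i<4g-1$.
\end{proof}

\subsection{A family of fourfold covers}
The monodromy at infinity of a cover in $\Ru_{2,n}$ is a product of two matchings, so it lies in $V$. Let $Y\subset\Ru_{2,n}/G_\R$ consist of the covers with one column for which it is non-trivial. We normalise so that the column is the imaginary axis and the highest branch point is $i$. These covers have two double poles, exchanged by $\sigma$. The quotient by $\sigma$ is therefore connected, and it has Euler characteristic $3-n=1-2g$. So $Y$ maps to $\K_{2g+1}$.

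The space $Y$ is open and closed in the locus with one column. By Proposition \ref{prop:realcolumns}, $H_c^\bullet(Y;\F)$ is concentrated in degree $2g+1$, where it is a summand of $Q$.

Let $\Hu\subset\Hu_{4,n}$ be the union of those components in which some sheet is a connected component of the cover and the monodromy at infinity is a $3$--cycle. The other three sheets form a surface $C$ of genus $g$, with a function having a triple pole at a point $p$. This gives a finite cover $\Hu/G\to\Sp_3\setminus\Sp_2$. Let $Y_\partial\subset\Hu/G$ be the locus with one column. The group $H_c^{2g}(Y_\partial;\F)$ is the span in $T_4$ of the trigonal words of weight $n$.

Given a point of $Y_\partial$ and $0<t<1$, place its branch points on the imaginary axis with the extreme ones at $(1-t)i$ and $i$, and add their mirror images. A $3$--cycle does not commute with $m$, so the resulting symmetric cover lies in $Y$. This identifies $Y_\partial\times(0,1)$ with an open union of cells of $Y$. These covers leave every compact subset of $Y$ as $t\to0$, since an element of $S_4$ has weight less than $n$. So
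\[
Y^+=Y\cup\bigl(Y_\partial\times[0,1)\bigr)
\]
is a locally compact Hausdorff space. The coboundary map takes a top cell of $Y_\partial$ to the top cell of $Y$ labelled by the same word, so
\begin{equation}\label{eq:cob}
\delta=\pi\colon H_c^{2g}(Y_\partial;\F)\longrightarrow H_c^{2g+1}(Y;\F).
\end{equation}

As $t\to0$ the target sphere degenerates to a chain of three spheres, with local equation $zw=t$ at each node. The covers extend to $t=0$. Near a node they are given by $\zeta\omega=t^{1/3}$ on three of the sheets and by $zw=t$ on the fourth. The limit contains $C$ and $\overline C$, which account for all of its genus, so its stable model is $C\cup_p\overline C$. We thus have a continuous family of stable symmetric surfaces over $Y^+$, and so a map to the orbifold
\[
\psi\colon Y^+\longrightarrow\K^+.
\]
A hyperelliptic surface of genus at least $3$ has no function of degree $3$, so $\psi(Y_\partial)\subset\Omega$.

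\begin{lemma}\label{lem:proper}
The map $\psi^{-1}(\Omega)\to\Omega$ is proper.
\end{lemma}

\begin{proof}
We must show that a sequence in $Y^+$ whose image converges in $\Omega$ has a subsequence converging in $Y^+$. The top cells of $Y$ are dense and finite in number, so we may assume that the sequence lies in one of them. After passing to a subsequence the covers converge to an admissible cover $X\to B$ in the sense of Harris and Mumford \cite{harrismumford}, and the symmetry extends to the limit. Here $B$ is a stable curve of genus zero marked by $\infty$ and the $2n$ branch points. The component $B_0$ containing $\infty$ is the limit of the targets in our normalisation.

The stable model of $X$ lies in $\Omega$. So $X$ has a non-hyperelliptic component $E$, which is either preserved by $\sigma$, of genus $2g$ and without fixed points, or else not preserved by $\sigma$ and of genus $g$. It covers a component $B_1$ of $B$ with degree $d\geq3$.

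Suppose that $B_1=B_0$. Both poles are double, so $d=4$ and $E$ is preserved by $\sigma$. Since $E$ has genus $2g$ no ramification has been lost in the limit, and the sequence converges in $Y$ to the cover $E\to B_0$.

Suppose that $B_1\neq B_0$. Consider the node of $B_1$ leading towards $B_0$. Let $\nu\geq1$ be the number of points of $E$ over it, and let $J$ be the set of branch points which it separates from $\infty$. The ramification of $E$ over the rest of $B_1$ is at most $|J|$, so Riemann--Hurwitz gives
\begin{equation}\label{eq:rh}
2g(E)-2+d+\nu\leq|J|.
\end{equation}

If the symmetry preserves $B_1$ then it preserves $E$, because $d\geq3$. In this case $J$ is symmetric, and it omits some branch point since $B_0$ is stable. So $|J|\leq2n-2=4g+2$, and \eqref{eq:rh} forces $\nu=1$. The point of $E$ over the node is then fixed by $\sigma$, which is impossible.

So $B_1$ is not preserved and $g(E)=g$. The set $J$ consists of consecutive branch points and is disjoint from its mirror image, so $|J|\leq n=2g+2$. Now \eqref{eq:rh} forces $d=3$, $\nu=1$ and $|J|=n$. Replacing $E$ by its conjugate if necessary, $J$ consists of all the branch points in the upper half plane.

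Since equality holds in \eqref{eq:rh}, each group of branch points colliding on $B_1$ is a minimal factorisation of a permutation of the sheets of $E$. Such a factorisation does not involve the fourth sheet. Hence the sequence lies in $Y_\partial\times(0,1)$, and it converges to the point of $Y_\partial$ given by $E\to B_1$.
\end{proof}

\begin{theorem}\label{thm:crosscap}
For $g\geq3$ and any sign system $L$ the restriction $H_c^{2g}(\K^+;L)\to H_c^{2g}(\partial;L)$ is zero. Equivalently, the coboundary map
\[
H_c^{2g}(\partial;L)\longrightarrow H_c^{2g+1}(\K_{2g+1};L)
\]
is injective.
\end{theorem}

\begin{proof}
Suppose that some class has non-zero restriction. By Lemma \ref{lem:hyp} it is the extension by zero of a class $\beta\in H_c^{2g}(\Omega;L)$. Trivialise $L$ on $\M_{g,1}$.

The space $\Sp_3\setminus\Sp_2$ is the preimage in $\Sp_3$ of the non-hyperelliptic locus, so $\beta$ pulls back to a compactly supported class on it. The extension by zero of this class to $\Sp_3$ is non-zero by Proposition \ref{prop:trigonal}. Hence $\beta$ pulls back to a non-zero class in $H_c^{2g}(\Hu/G)$. Let $\phi$ be its restriction to $Y_\partial$. By Corollary \ref{cor:primitive}, after rescaling $\beta$ the class $\phi$ is defined over $\Zt$ and reduces to a non-zero primitive element $\Phi\in T_4$. This element is a sum of trigonal words of weight $n$.

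By Lemma \ref{lem:proper} we can pull $\beta$ back to $\psi^{-1}(\Omega)$ and extend it by zero to $Y^+$. This class restricts to $\phi$ on $Y_\partial$, so $\delta\phi=0$ in $H_c^{2g+1}(Y;L)$ rationally. Over $\Zt$ this group is free, since the cohomology of $Y$ modulo $2$ lies in one degree. So $\delta\phi=0$ over $\Zt$ as well. Reducing modulo $2$ and using \eqref{eq:cob} gives $\pi(\Phi)=0$, which contradicts Proposition \ref{prop:key}.
\end{proof}

Under Poincar\'e duality the coboundary map becomes the map induced by $\partial\subset\K^+$ on $H_{4g-4}(-;L\otimes\ori)$. So Theorem \ref{thm:crosscap} is the first theorem of the introduction.

\section{Graph complexes}\label{sec:graphs}

We now construct the classes to which Theorem \ref{thm:crosscap} will be applied and complete the proof of the main theorem.

\subsection{Classes from metric graphs}
Let $g\geq3$ and let $\Gr_g$ be the moduli space of connected metric graphs with first Betti number $g$ and all vertices at least trivalent. Its compactly supported cohomology is computed by Kontsevich's commutative graph complex.

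Let $\mathcal X$ be any of $\M_g$, $\M_{g,1}$, $\K_{2g}$, $\K_{2g,1}$ or $\K^{++}$. We regard its points as hyperbolic surfaces, with a cusp in place of a puncture or a pinched crosscap. Fix $\varepsilon>0$ so small that primitive closed geodesics of length $l<\varepsilon$, which we call \emph{short}, are simple and pairwise disjoint. Take the dual graph of the short two-sided geodesics and give each edge the length $\log(\varepsilon/l)$. Its first Betti number is at most $g$.

On the open set $\mathcal U\subset\mathcal X$ where equality holds, the complementary pieces are planar, except that for $\K^{++}$ one of them carries a possibly pinched crosscap. The graph then has no univalent vertices. Erasing bivalent vertices gives a continuous map $\lambda\colon\mathcal U\to\Gr_g$.

This map is proper. Indeed, take a sequence of surfaces whose graphs converge in $\Gr_g$, and pass to a stable limit. The edge lengths are bounded, so no two-sided curve is pinched. No cycle of the graph shrinks to a point, so the limit has first Betti number $g$ and lies in $\mathcal U$. Pulling back and extending by zero, we obtain
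\[
\lambda^*\colon H_c^\bullet(\Gr_g)\longrightarrow H_c^\bullet(\mathcal X).
\]

We use the following theorem of Chan, Galatius and Payne \cite{cgp,cgp2}, which relies on Willwacher's computation \cite{willwacher}. They work with the moduli space of tropical curves, in which the complement of $\Gr_g$ is the cone on a contractible complex.

\begin{theorem}\label{thm:cgp}
There is an isomorphism $H_c^{2g}(\Gr_g)\cong\grt_g$, and $\lambda^*\colon H_c^{2g}(\Gr_g)\to H_c^{2g}(\M_g)$ is injective.
\end{theorem}

\begin{lemma}\label{lem:forget}
The maps $\lambda^*$ commute with pulling back along $\M_{g,1}\to\M_g$ and $\K_{2g,1}\to\K_{2g}$.
\end{lemma}

\begin{proof}
Let $(S,p)$ be a pointed surface and let $c$ be a simple two-sided geodesic on $S$. Let $w_0(c)$ be its edge length, or zero if it is not short. Let $w_1(c)$ be the sum of the edge lengths of the short geodesics of $S\setminus p$ which are isotopic to $c$ in $S$. By the Schwarz lemma $w_1(c)>0$ implies $w_0(c)>0$. So the weights $(1-t)w_0+tw_1$ are supported on disjoint curves and define a metric dual graph.

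Consider the open set of $(S,p,t)$ where this graph has first Betti number $g$. There $S$ has no short one-sided geodesic, so all short geodesics of $S$ and of $S\setminus p$ are counted by the weights. A bound on the total length of the graph therefore bounds the systole of $S$ or of $S\setminus p$ from below. As before the map to $\Gr_g$ is proper. It defines a class on the product of the pointed moduli space with $[0,1]$, whose restrictions to the two ends are the classes to be compared.
\end{proof}

\begin{theorem}\label{thm:main}
Let $g\geq3$. There are injections
\[
\grt_g\hookrightarrow H_c^{2g+1}(\K_{2g+1};\Q),\qquad\grt_g\hookrightarrow H_c^{2g}(\K_{2g};\Q).
\]
If $g$ is even there is also an injection $\grt_g\hookrightarrow H_{4g-4}(\K_{2g+1};\Q)$.
\end{theorem}

\begin{proof}
Take a non-zero $\xi\in H_c^{2g}(\Gr_g)$ and consider $\lambda^*\xi\in H_c^{2g}(\K^{++})$. Let $\alpha$ and $\alpha'$ be its restrictions to $\partial$ and $\partial'$. The pullback of $\alpha$ to $\M_{g,1}$ is non-zero by Theorem \ref{thm:cgp}, Lemma \ref{lem:forget} and Remark \ref{rem:pullback}. By Theorem \ref{thm:crosscap} the coboundary of $\alpha$ is non-zero, which gives the first injection.

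Complex conjugation multiplies the orientation of $\M_{g,1}$ by $(-1)^{3g-2}$. So if $g$ is even the sheaf $\ori$ is constant on $\partial$, and we may regard $\alpha$ as a class with coefficients in it. Theorem \ref{thm:crosscap} for $L=\ori$, together with \eqref{eq:pd}, gives the last injection.

Finally suppose that $\lambda^*\xi$ vanishes on $\K_{2g}$. Then $\alpha'=0$ by Lemma \ref{lem:forget}, so the class on $\K^{++}$ is the extension by zero of a class on $\K^+$. That class restricts to $\alpha\neq0$ on $\partial$, contradicting Theorem \ref{thm:crosscap}. So $\lambda^*$ gives the second injection.
\end{proof}

Theorems \ref{thm:vanishing} and \ref{thm:main}, with \eqref{eq:pd}, prove the main theorem of the introduction. The rational homology of $\Tw(N_u)$ is the sum of the homologies of $\Mod(N_u)$ with coefficients in the two sign systems, so we also obtain the following.

\begin{corollary}
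For $u\geq6$ we have $H_i(\Tw(N_u);\Q)=0$ for $i>2u-6$, and
\[
\dim\grt_{\lfloor u/2\rfloor}\leq\dim H_{2u-6}(\Tw(N_u);\Q)<2\cdot3^{u+2}.
\]
\end{corollary}

\subsection{M\"obius graphs}
Following \cite{braun}, let $\mathrm M\Gamma_{g,1,h,0}$ be the complex of oriented reduced M\"obius graphs without legs whose associated surface has $g$ handles, one crosscap and $h\geq1$ boundary components, graded by the number of edges. It is shown there that the moduli space $\K_{g,1,h,0}$ of such Klein surfaces satisfies
\[
H_i(\K_{g,1,h,0};\Q)\cong H^{6g+3h-3-i}(\mathrm M\Gamma_{g,1,h,0}).
\]

\begin{corollary}
For even $g\geq4$ and every $h\geq1$ we have
\[
\dim H^{2g+3h+1}(\mathrm M\Gamma_{g,1,h,0})\geq\dim\grt_g.
\]
In particular this dimension exceeds $1.32^g$ for all large even $g$.
\end{corollary}

\begin{proof}
Up to homotopy $\K_{g,1,h,0}$ fibres over $\K_{2g+1}$, with fibre the space of unordered configurations of $h$ points in $N_{2g+1}$. This fibre has the homotopy type of a finite complex with Euler characteristic $\binom{1-2g}{h}\neq0$. By the transfer of Becker and Gottlieb \cite{beckergottlieb} the projection is surjective on rational homology. Now take $i=4g-4$ and apply Theorem \ref{thm:main}.
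\end{proof}

\section{Epilogue}

We close with two questions which our methods leave open.

\subsection{Graph cohomology in other degrees}
The map $\lambda^*\colon H_c^i(\Gr_g)\to H_c^i(\K_{2g})$ is defined for all $i$, but we have proved it injective only for $i=2g$. Is it always injective, as it is for $\M_g$? Higher degrees lead to symmetric covers with six or more sheets. The proof of Proposition \ref{prop:key} does not apply to these, since it depends on the normal subgroup $V\subset S_4$.

\subsection{The remaining residue classes}
For $u\equiv3\pmod4$ our homology classes need twisted coefficients, because complex conjugation then reverses the orientation of $\M_{g,1}$. For even $u$ they too take coefficients in the orientation sheaf. In these cases we do not know whether $H_{2u-6}(\Mod(N_u);\Q)$ vanishes, nor in which degree its highest rational homology lies.

\begin{thebibliography}{99}

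\bibitem{allinggreenleaf} N.~L. Alling and N.~Greenleaf, \emph{Foundations of the theory of Klein surfaces}, Lecture Notes in Math. 219, Springer, 1971.

\bibitem{arbarello} E.~Arbarello, \emph{Weierstrass points and moduli of curves}, Compositio Math. 29 (1974), 325--342.

\bibitem{arnold} V.~I. Arnold, \emph{On some topological invariants of algebraic functions}, Trans. Moscow Math. Soc. 21 (1970), 30--52.

\bibitem{beckergottlieb} J.~C. Becker and D.~H. Gottlieb, \emph{Transfer maps for fibrations and duality}, Compositio Math. 33 (1976), 107--133.

\bibitem{bianchi1} A.~Bianchi, \emph{Partially multiplicative quandles and simplicial Hurwitz spaces}, arXiv:2106.09425.

\bibitem{bianchi2} A.~Bianchi, \emph{Moduli spaces of Riemann surfaces as Hurwitz spaces}, Adv. Math. 430 (2023).

\bibitem{braun} C.~Braun, \emph{Operads and moduli spaces}, PhD thesis, University of Leicester, 2012, arXiv:1209.1088.

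\bibitem{brown} F.~Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. 175 (2012), 949--976.

\bibitem{cgp} M.~Chan, S.~Galatius and S.~Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$}, J. Amer. Math. Soc. 34 (2021), 565--594.

\bibitem{cgp2} M.~Chan, S.~Galatius and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, Facets of algebraic geometry I, Cambridge Univ. Press, 2022, 77--131.

\bibitem{cggo} N.~K. Chidambaram, E.~Garcia-Failde, A.~Giacchetto and K.~Osuga, \emph{Refined lattice point counting on the moduli space of Klein surfaces}, arXiv:2605.09526.

\bibitem{cfp} T.~Church, B.~Farb and A.~Putman, \emph{The rational cohomology of the mapping class group vanishes in its virtual cohomological dimension}, Int. Math. Res. Not. (2012), 5025--5030.

\bibitem{etw} J.~S. Ellenberg, T.~Tran and C.~Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

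\bibitem{fominkirillov} S.~Fomin and A.~N. Kirillov, \emph{Quadratic algebras, Dunkl elements, and Schubert calculus}, Advances in geometry, Progr. Math. 172, Birkh\"auser, 1999, 147--182.

\bibitem{ghj} I.~P. Goulden, J.~L. Harer and D.~M. Jackson, \emph{A geometric parametrization for the virtual Euler characteristics of the moduli spaces of real and complex algebraic curves}, Trans. Amer. Math. Soc. 353 (2001), 4405--4427.

\bibitem{harrismumford} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem{ivanov} N.~V. Ivanov, \emph{Complexes of curves and the Teichm\"uller modular group}, Russian Math. Surveys 42 (1987), no.~3, 55--107.

\bibitem{kontsevich} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{lickorish} W.~B.~R. Lickorish, \emph{On the homeomorphisms of a non-orientable surface}, Proc. Cambridge Philos. Soc. 61 (1965), 61--64.

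\bibitem{mss} S.~Morita, T.~Sakasai and M.~Suzuki, \emph{Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra}, Duke Math. J. 162 (2013), 965--1002.

\bibitem{recillas} S.~Recillas, \emph{Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana 19 (1974), 9--13.

\bibitem{seppala} M.~Sepp\"al\"a, \emph{Moduli spaces of stable real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 519--544.

\bibitem{wahl} N.~Wahl, \emph{Homological stability for the mapping class groups of non-orientable surfaces}, Invent. Math. 171 (2008), 389--424.

\bibitem{willwacher} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015), 671--760.

\end{thebibliography}

\end{document}
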